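\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sm}{\mathrm{sm}}

\numberwithin{equation}{subsection}
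\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large\textbf{A CLASSIFICATION OF EXPANSIONS FOR HILBERT SCHEMES ON SEMISTABLE DEGENERATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Tschanz found expansions of a semistable degeneration of surfaces on which Li--Wu stability, with no condition on tube components, gives a proper stack of zero-dimensional subschemes. For normal crossing degenerations of any dimension, we classify the stacks of expansions which have this property and contain the original special fibre. Up to the choice of lattices, they correspond to coloured orientations of the dual complex. For an acyclic orientation on a projective degeneration, we show that the moduli stack is a single GIT quotient, and we find the least size of expanded degeneration for which this holds. Finally, we prove that once three components meet, no choice of expansions makes Li--Wu stability proper for all Hilbert polynomials of a given positive degree below the fibre dimension.

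\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a family of subschemes runs into the singular locus of a degenerating variety, transversality can be restored by replacing the special fibre with an expansion. If the singular locus is smooth, Li and Wu \cite{LW} showed that exactly one such limit is transverse and has finitely many automorphisms. If three components meet, the theory of Maulik and Ranganathan \cite{MR24} imposes a further condition, which involves so-called tube components. Tschanz \cite{T23} discovered that for points on surfaces there is a choice of expansions which makes this condition superfluous.

The purpose of this paper is to determine how far her result extends: to which degenerations, to which choices of expansions, and to which dimensions of subscheme.

\subsection{Basic setup}

We work over an algebraically closed field $\Bbbk$ of any characteristic. Let $C$ be a smooth connected affine curve with an \'etale map $t\colon C\to\AA^1$ which vanishes at a single point $0$. Let $X$ be a smooth algebraic space and $X\to C$ a proper flat morphism with connected fibres of dimension $d\geq 1$, smooth over $C^\circ\coloneqq C\setminus\{0\}$. We assume that the special fibre $X_0$ is a singular, reduced, normal crossing divisor, and denote its dual complex by $\Sigma$. The degeneration is \emph{strict} if the components of $X_0$ are smooth.

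A \emph{stack of expansions} is a flat family $\fX\to\fE$ with reduced fibres, obtained as a proper toroidal modification of $X\times_C\fE$, where $\fE$ is the pullback of an Artin fan to $C$. We call it \emph{normalised} if $X_0$ itself is one of the fibres and $\fE$ carries no redundant stack structure. Precise definitions are given in Section \ref{trop}. A subscheme of a fibre is \emph{Li--Wu stable} (LW stable) if it is transverse to the strata and has finite automorphism group. For a zero-dimensional subscheme, transversality means that it is \emph{smoothly supported}, that is, contained in the smooth locus of the fibre. We write $\fM^P(\fX/\fE)$ for the stack of LW stable subschemes with Hilbert polynomial $P$.

\subsection{Previous work in this area}

Suppose first that $X_0$ has no triple points. From an orientation of the dual graph, Li \cite{Li} constructs expanded degenerations $X[n]\to C[n]$ with an action of $G=\GG_m^n$. These are charts for a family over a stack $\fC$, and Li and Wu \cite{LW} prove that its LW stacks are proper for every Hilbert polynomial. For points, and for a bipartite dual graph, Gulbrandsen, Halle and Hulek \cite{GHH19} identify the LW stack with a GIT quotient.

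Tschanz \cite{T23} treats degenerations of surfaces modelled on $xyz=t$. She constructs a family over the same stack $\fC$ and proves that its LW stack of $m$ points is proper and Deligne--Mumford. She also identifies it with a stack $\fM^m_{\mathrm{SWS}}$ obtained by patching the smoothly supported loci of many GIT conditions. Her sequel \cite{T24} considers a larger family of expansions, for which LW stability is not separated. Shafi and Tschanz \cite{ST} globalise the first construction for type III degenerations of K3 surfaces, working out the quartic and cube degenerations.

General logarithmic Hilbert and Quot spaces are constructed in \cite{MR24,KH,KHR}. Ordered points on expansions are studied by Abramovich and Fantechi \cite{AF} and by Mok \cite{Mok}. The expectation that tube components cannot be avoided in general is expressed in \cite[Section 2.2]{T23} and \cite[Section 1.2]{MR26}.

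\subsection{Main results}

A \emph{coloured orientation} $\omega$ of $\Sigma$ consists of an orientation of each edge and a partition of the edges into nonempty classes, called colours. We require that the three edges of every triangle have the same colour and do not form a directed cycle. If $\omega$ has $r$ colours, we associate to it a normalised stack of expansions $\fX_\omega\to\fC^r$, where $\fC^r$ is the $r$-th fibre power of $\fC$ over $C$. Let $\fM^m_\omega$ be its LW stack of $m$ points. Our first result says that these stacks are proper, and that there are no others.

\begin{theorem}\label{main}
Let $m\geq 1$.
\begin{enumerate}
\item For every coloured orientation $\omega$, the stack $\fM^m_\omega$ is proper over $C$. It is Deligne--Mumford if the characteristic is zero or greater than $m$.
\item Conversely, let $\fX\to\fE$ be a normalised stack of expansions such that $\fM^m(\fX/\fE)$ is proper over $C$. Then there is a coloured orientation $\omega$ such that $\fX\to\fE$ and $\fX_\omega\to\fC^r$ are isomorphic over the open substacks of expansions which carry an LW stable subscheme of length $m$. In particular,
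\[
\fM^m(\fX/\fE)\cong\fM^m_\omega .
\]
The coloured orientation is unique up to reversing all arrows of some of the colours. If properness holds for every $m$, then the two stacks of expansions are isomorphic.
\end{enumerate}
\end{theorem}

No assumption is made on the shape of the base $\fE$: the appearance of Li's stack is part of the conclusion.

\begin{corollary}
A normalised stack of expansions with proper LW stacks of points exists if and only if the edges of $\Sigma$ can be oriented with no directed triangle. This is always possible if the degeneration is strict.
\end{corollary}

For the last assertion, order the components. If $\Sigma$ is a triangle, there are three solutions, namely those of \cite{T23} for the three choices of the component which is not blown up. If $\Sigma$ is the boundary of a tetrahedron, there are twelve. There are none if monodromy exchanges two branches along a double locus.

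\subsubsection*{A single GIT quotient.}
We next replace the patching of GIT conditions in \cite{T23} by a single linearisation. For an orientation with one colour, let $X[n]\to C[n]$ be the $n$-th chart of $\fX_\omega\to\fC$, and put $H^m_{[n]}\coloneqq\Hilb^m(X[n]/C[n])$.

\begin{theorem}\label{git}
Let $X\to C$ be projective and strict, and let $m\geq1$. Let $\omega$ have one colour and no directed cycle, and let $\ell$ be the number of edges in a longest directed path. The following are equivalent.
\begin{enumerate}
\item $n\geq \ell m$.
\item There is a $G$-linearised ample line bundle on $H^m_{[n]}$ whose semistable locus equals its stable locus $H^s$, consists of LW stable subschemes, and gives an isomorphism $[H^s/G]\to\fM^m_\omega$.
\item There is a $G$-linearised ample line bundle on $H^m_{[n]}$ for which every semistable subscheme is smoothly supported.
\end{enumerate}
In particular, the coarse moduli space of $\fM^m_\omega$ is projective over $C$.
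\end{theorem}

In the setting of \cite{T23} we have $\ell=2$. It is stated in \cite[Sections 5.1 and 5.3]{T23} that one GIT condition cannot produce all limits with smooth support. Theorem \ref{git} shows that this is the case only for $n<2m$.

\subsubsection*{Subschemes of positive dimension.}
Our last result shows that the restriction to points in Theorem \ref{main} cannot be lifted by any other choice of expansions.

\begin{theorem}\label{nogo}
Let $X\to C$ be strict, with a relatively very ample line bundle $\cO_X(1)$, and suppose that three components of $X_0$ have a common point. Fix $0<\delta<d$, and let $P_\nu$ be the Hilbert polynomial of a $\delta$-dimensional complete intersection of type $(\nu,1,\dots,1)$ in a general fibre. There is an integer $\nu_0$ such that, for all $\nu\geq\nu_0$, all $m\geq1$ and every stack of expansions, normalised or not, the stack $\fM^{P_\nu+m}(\fX/\fE)$ is not proper over $C$.
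\end{theorem}

Together with the theorem of Li and Wu, this gives a dichotomy for projective strict degenerations in characteristic zero. Some stack of expansions has proper LW stacks for all Hilbert polynomials if and only if $X_0$ has no triple point.

All expansions in this paper are proper, as in \cite{LW,T23}. The hypothesis that $X_0$ occurs as a fibre is used only in the classification, and we do not classify the families which omit it.

\subsection{Organisation}

Section \ref{trop} translates LW stability into polyhedral terms. In Section \ref{construction} we construct $\fX_\omega$ and prove the first part of Theorem \ref{main}. The converse is proved in Section \ref{classification}. Section \ref{GIT} contains the proof of Theorem \ref{git}, and Section \ref{positive} that of Theorem \ref{nogo}.

\section{Background on the tropical perspective}\label{trop}

\subsection{Tropicalisation and expansion}

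\subsubsection*{Complexes.}
The $2$-category of cone stacks is equivalent to that of Artin fans \cite[Theorem 6.11]{CCUW}. A cone corresponds to the quotient of its affine toric variety by the dense torus. By a \emph{complex} $\cE$ we mean a cone stack with a single zero cone, in which automorphisms act faithfully on cones, together with an integral linear height function which is positive away from the origin. The height gives a morphism from the Artin fan $\cA_\cE$ to $\cA^1\coloneqq[\AA^1/\GG_m]$.

We record a nonzero cone by its slice at height one. This is a polytope, called a \emph{cell}. Different faces of a cell may be identified in $\cE$. A \emph{point} of $\cE$ is an isomorphism class of pairs $(\sigma,e)$, with $e$ in the interior of the cell $\sigma$. Interior always means relative interior.

The dual complex $\Sigma$ is a complex in this sense, with a standard simplex for each stratum of $X_0$. The morphism $X\to\cA_\Sigma\times_{\cA^1}C$ is smooth and surjective. When we work inside a cell, its vertices and edges are taken before any identifications. An orientation of an edge is required to be invariant under its automorphisms.

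\begin{definition}
A \emph{stack of expansions} is given by a complex $\cE$ and, for each cell $\sigma$, a finite rational polyhedral subdivision $\Sigma_\sigma$ of $\Sigma\times\sigma$. These must be compatible with the face maps and automorphisms in $\cE$, and satisfy the following conditions.
\begin{itemize}
\item[(E1)] Every cell of $\Sigma_\sigma$ maps onto a face of $\sigma$.
\item[(E2)] The corresponding map of cones is surjective on lattice points.
\end{itemize}
The subdivisions glue to a complex $\cX$, and we set
\[
\fE\coloneqq C\times_{\cA^1}\cA_\cE,\qquad \fX\coloneqq X\times_{\cA_\Sigma}\cA_\cX .
\]
We denote by $\pi\colon\fX\to X$ the projection.
\end{definition}

Conditions (E1) and (E2) are the usual combinatorial conditions for $\fX\to\fE$ to be flat with reduced fibres \cite{Mol}. Over $C^\circ$, the family $\fX\to\fE$ is the original family.

\subsubsection*{Sections.}
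For $e\in\sigma$, the fibre of $\Sigma_\sigma$ over $e$ is a subdivision $\Sigma_e$ of $\Sigma$. A \emph{section} over $\sigma$ is an affine map $w\colon\sigma\to\Pi$ to a simplex of $\Sigma$ whose graph is a cell of $\Sigma_\sigma$. For example, each vertex of $\Sigma$ gives a constant section, by (E1).

\begin{lemma}\label{sections}
Let $\Pi$ be a simplex of $\Sigma$ and $\sigma$ a cell of $\cE$.
\begin{enumerate}
\item If $e$ is interior to $\sigma$, then $w\mapsto w(e)$ is a bijection from the sections $\sigma\to\Pi$ to the vertices of $\Sigma_e$ in $\Pi$.
\item Let $\Gamma\subset\Pi\times\sigma$ be a cell mapping onto $\sigma$. For every $e\in\sigma$, the fibre $\Gamma_e$ is the convex hull of the points $w(e)$, where $w$ runs over the sections with graph in $\Gamma$.
\item The sections to $\Pi$ over a face of $\sigma$ are exactly the restrictions of the sections $\sigma\to\Pi$.
\end{enumerate}
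\end{lemma}

\begin{proof}
Let $e$ be interior. By (E1), the cells of $\Sigma_e$ correspond bijectively to the cells $\Gamma$ mapping onto $\sigma$, and $\dim\Gamma_e=\dim\Gamma-\dim\sigma$. This gives (1), and gives (2) for interior $e$. Since $\Gamma$ is the closure of its part over the interior of $\sigma$, statement (2) follows for all $e$.

The restriction of a section to a face is clearly a section. Conversely, let $w'$ be a section over a face $\sigma'$, with $e'$ interior to $\sigma'$. Its graph is a face of a maximal cell $\Gamma\subset\Pi\times\sigma$, so $w'(e')$ is a vertex of $\Gamma_{e'}$. By (2), it equals $w(e')$ for some section $w$ over $\sigma$. Then $w|_{\sigma'}=w'$ by (1).
\end{proof}

\begin{definition}
A stack of expansions is \emph{normalised} if the following hold.
\begin{itemize}
\item[(N1)] There is a zero-dimensional cell $o$ with $\Sigma_o=\Sigma$.
\item[(N2)] The sections over each cell $\sigma$ separate its points. A point of the cone over $\sigma$ is a lattice point whenever its images under all sections are lattice points.
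\end{itemize}
\end{definition}

Condition (N2) excludes torus factors and root constructions which act trivially on the fibres.

\subsubsection*{The geometric dictionary.}
We use the following standard facts, which are read off from toric charts.
\begin{itemize}
\item[(D1)] The points of $\fE$ over $0\in C$ correspond to the isomorphism classes of cells $\sigma$. The automorphism group of such a point is an extension of a finite group scheme by a torus $G_\sigma$, whose real cocharacter space is the direction space of $\sigma$.
\item[(D2)] The strata of the fibre over this point correspond to the cells of $\Sigma_e$, for $e$ interior to $\sigma$. The smooth locus is the union of the strata of the vertices $w(e)$. Such a stratum is, \'etale locally, a torus torsor over a stratum of $X_0$, on which $G_\sigma$ acts through the linear part of $w$.
\item[(D3)] Let $R$ be a complete discrete valuation ring over $C$, with algebraically closed residue field and fraction field $K$, in which $t$ is a nonzero nonunit. Normalise the valuation by $\operatorname{val}(t)=1$. An $R$-point of $\fE$ determines a rational point $e$ of $\cE$, and every rational point arises after extending $R$. A $K$-point of $X$ has a tropicalisation $p\in\Sigma$, whose barycentric coordinates are the valuations of local equations of the branches of $X_0$. Its limit in $\fX_R$ lies in the stratum of the cell of $\Sigma_e$ which has $p$ in its interior.
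\end{itemize}

\subsection{Li--Wu stability}

\begin{definition}
Let $S\to\fE$ be a morphism. A closed subscheme $Z\subset\fX_S$ is \emph{admissible} if it is logarithmically flat over $S$, that is, flat over $\cA_\cX\times_{\cA_\cE}S$. It is \emph{LW stable} if, in addition, each geometric fibre of $Z$ has finite stabiliser in the automorphism group of the corresponding point of $\fE$. Nonconstant Hilbert polynomials are taken with respect to $\pi^*\cO_X(1)$.
\end{definition}

In the absence of triple points this is the condition of Li and Wu \cite{Gi}. A flat family of zero-dimensional subschemes is admissible exactly when it is smoothly supported, which is the condition used in \cite{T23}.

\begin{lemma}\label{finite}
Let $Z$ be a smoothly supported zero-dimensional subscheme of the fibre over $\sigma$. Then $Z$ is LW stable if and only if the sections whose strata meet $Z$ are jointly injective on $\sigma$.
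\end{lemma}

\begin{proof}
A subtorus of $G_\sigma$ which preserves $Z$ fixes each point of its support. By (D2), it fixes a point of the stratum of $w$ if and only if its cocharacters are killed by the linear part of $w$. In that case it acts trivially on the whole stratum, which is open in the fibre.
\end{proof}

\begin{definition}
A point $(\sigma,e)$ of $\cE$ is \emph{stable for} a tuple $p=(p_1,\dots,p_m)$ of points of $\Sigma$ if $p_i=w_i(e)$ for sections $w_1,\dots,w_m$ which are jointly injective on $\sigma$. We say that $(\mathrm U_m)$ holds if, for every rational $p$, exactly one point of $\cE$ is stable for $p$.
\end{definition}

Appending a vertex of $\Sigma$ to $p$ does not change which points are stable. Hence $(\mathrm U_m)$ implies $(\mathrm U_{m'})$ for $0\leq m'\leq m$. Condition $(\mathrm U_0)$ says that $\cE$ has exactly one zero-dimensional cell.

\begin{proposition}\label{necessary}
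If $\fM^m(\fX/\fE)$ is proper over $C$, then $(\mathrm U_m)$ holds.
\end{proposition}

\begin{proof}
Given a rational $p$, choose $R$ and distinct points $Q_1,\dots,Q_m\in X(K)$ with tropicalisations $p_i$. Consider an $R$-point of $\fE$, with associated point $e$. The only flat extension of $\{Q_1,\dots,Q_m\}$ to $\fX_R$ is its closure. By (D3) and Lemma \ref{finite}, this closure is LW stable exactly when $e$ is stable for $p$.

The existence part of the valuative criterion therefore gives a point which is stable for $p$. Any two such points are rational, so after extending $R$ they give two $R$-points of $\fM^m(\fX/\fE)$ which agree over $K$. These are isomorphic by separatedness, so the two points of $\cE$ coincide.
\end{proof}

\section{The expanded construction}\label{construction}

We use the staircase triangulation of a product of two simplices, which is the classical way to resolve a product of semistable families (compare \cite{Ha}). For an edge it gives the expansions of \cite{Li}, and for a triangle those of \cite{T23}.

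\subsection{The subdivisions}\label{subdivisions}

\subsubsection*{The base.}
Let
\[
\Delta^n\coloneqq\{0\leq a_1\leq\dots\leq a_n\leq1\}.
\]
We number its vertices $1,\dots,n+1$, so that at the vertex $i$ we have $a_k=0$ for $k<i$ and $a_k=1$ for $k\geq i$. Its edges are oriented by increasing index. Let $\cC$ be the complex with one cell $\Delta^n$ for each $n\geq0$, glued by the order preserving face maps. The associated stack over $C$ is Li's stack $\fC$; see \cite{ACFW}. A point of $\cC$ is a finite subset $\{a_1<\dots<a_n\}$ of $(0,1)$. The complex $\cC^r$ of $\fC^r$ has cells $\prod_{c=1}^r\Delta^{n_c}$, with coordinates $a_{c,k}$. Its points are the $r$-tuples $(A_c)$ of finite subsets of $(0,1)$.

\subsubsection*{The family.}
Let $\omega$ be a coloured orientation with $r$ colours. A simplex $\Pi$ of positive dimension has a single colour $c$. Its vertices are totally ordered, $v_0<\dots<v_j$, because a tournament without directed triangles is transitive. In terms of barycentric coordinates $\xi_v$, put $u_i\coloneqq\xi_{v_0}+\dots+\xi_{v_{i-1}}$, so that
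\[
\Pi=\{0\leq u_1\leq\dots\leq u_j\leq1\}.
\]
We call the $u_i$ \emph{coordinates of colour $c$}. On an edge there is one coordinate $u$, equal to $1$ at the tail and to $0$ at the head.

The hyperplanes $u_i=a_k$ cut $\Pi\times\Delta^n$ into simplices, one for each shuffle of the two sequences of coordinates. This is the \emph{staircase triangulation}. Its simplices are spanned by the chains of vertices $(v,i)$ in the product order.

\begin{definition}
The stack of expansions $\fX_\omega\to\fC^r$ is obtained by cutting $\Pi\times\prod_c\Delta^{n_c}$ along the hyperplanes $u_i=a_{c,k}$, where $c$ is the colour of $\Pi$.
\end{definition}

Passing to a face sets some coordinates equal to each other, or to $0$ or $1$, so these subdivisions are compatible. Each cell is the product of a staircase simplex and a face of the remaining factors. Its projection maps onto a face and has an integral affine right inverse, so (E1) and (E2) hold.

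The sections to $\Pi$ are the maps whose coordinates all lie in $\{0,a_{c,1},\dots,a_{c,n_c},1\}$. It follows that $\fX_\omega$ is normalised, and that a tuple of sections is jointly injective exactly when every $a_{c,k}$ occurs among its coordinates. This proves the following.

\begin{lemma}\label{standard}
For each tuple $p$, exactly one point $(A_c)$ of $\cC^r$ is stable for $p$. The set $A_c$ consists of the values in $(0,1)$ taken by the coordinates of colour $c$ of the points $p_i$. \qed
\end{lemma}

\subsection{Properness and Deligne--Mumford property}

We first order the points. The resulting space is a toroidal modification of a fibre power of $X$, of the kind studied in \cite{AF,Na,Mok}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\fX^{\sm}$ be the smooth locus of $\fX_\omega\to\fC^r$. In its $m$-th fibre power over $\fC^r$, let $\fP$ be the locus of tuples with finite stabiliser. It is open, since joint injectivity passes to faces. It is the pullback to $X^m_C$ of the Artin fan whose cells are the tuples $(\sigma,w_1,\dots,w_m)$ with the $w_i$ jointly injective.

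By the description of sections above, $(w_1,\dots,w_m)$ identifies $\sigma$, together with its lattice, with a cell of the following subdivision of $\Sigma^m$: cut each $\Pi_1\times\dots\times\Pi_m$ along the hyperplanes on which two coordinates of the same colour are equal. By Lemma \ref{standard}, each cell of this subdivision occurs exactly once. Thus $\fP$ is the toroidal modification of $X^m_C$ defined by a finite subdivision, and is proper over $C$.

Let $\fS\subset\Sym^m(\fX^{\sm}/\fC^r)$ be the open substack with preimage $\fP$. The morphism $\fP\to\fS$ is finite and surjective, so $\fS$ is of finite type and universally closed over $C$. The base change of its diagonal along the finite surjection $\fP\times_C\fP\to\fS\times_C\fS$ is
\[
\fP\times_\fS\fP\longrightarrow\fP\times_C\fP .
\]
This is finite, since its source is finite over $\fP$ and $\fP$ is separated. Hence the diagonal of $\fS$ is proper, and $\fS$ is proper over $C$.

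For the proper flat family $\fX_\omega\to\fC^r$, the relative Hilbert space of $m$ points and the Hilbert--Chow morphism exist and are proper \cite{Ry08,Ry11}. By Lemma \ref{finite}, the stack $\fM^m_\omega$ is the preimage of $\fS$ under this morphism. It is therefore proper over $C$.

Finally, let $F\subset\prod_c\GG_m^{n_c}$ be the stabiliser of a stable subscheme $Z$. On the stratum of a section $w$, the torus acts through the factors whose coordinates occur in $w$, and this quotient torus acts freely. If the stratum meets $Z$, the image of $F$ in the quotient acts freely on a nonempty scheme of length at most $m$, so it has order at most $m$. By stability, $F$ embeds in the product of these images. Hence $F$ is \'etale if the characteristic is zero or greater than $m$.
\end{proof}

\section{Classification of expansions}\label{classification}

In this section $\fX\to\fE$ is normalised and $\fM^m(\fX/\fE)$ is proper, so that $(\mathrm U_m)$ holds. Let $\cE^m\subset\cE$ consist of the cells which have $m$ jointly injective sections. It is closed under faces, and corresponds to the open substack of expansions carrying a stable subscheme of length $m$. Below, every cell $\sigma$ is a cell of $\cE^m$.

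By $(\mathrm U_0)$, every vertex of $\sigma$ is a copy of the cell $o$ in (N1). Consequently:
\begin{equation}\label{novertices}
\text{every vertex of $\Sigma_\sigma$ is a vertex of $\Sigma\times\sigma$.}
\end{equation}
In particular, sections map vertices to vertices.

\subsection{Recovering the colours and the orientation}

We call a one-dimensional cell of $\cE^m$ a \emph{loop}.

\begin{lemma}\label{loops}
For each edge $f$ of $\Sigma$ there is, up to isomorphism, exactly one loop $c(f)$ which has a nonconstant section to $f$. This section is unique and maps $c(f)$ isomorphically onto $f$. Every loop is of the form $c(f)$.
\end{lemma}

\begin{proof}
Let $p$ be a rational interior point of $f$. The point of $\cE$ which is stable for $p$ lies in a cell with an injective section to $f$. This cell is not $o$, so it is a loop. Conversely, a nonconstant section from a loop to $f$ is an affine isomorphism by \eqref{novertices}. The loop then contains a point which is stable for $p$, so it is unique by $(\mathrm U_1)$.

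Two different nonconstant sections to $f$ would run in opposite directions and agree at the midpoint. This contradicts Lemma \ref{sections}(1). Lastly, every loop has a nonconstant section. Its image joins two vertices of a simplex, and so is an edge.
\end{proof}

The uniqueness of the section shows that no automorphism reverses a loop or an edge of $\Sigma$. Choose an orientation of each loop. Give $f$ the colour $c(f)$, and the orientation induced by the section $c(f)\to f$. We call these data $\omega$, and let $r$ be the number of loops. The edges of any cell $\sigma$ are loops, so they too are coloured and oriented.

\subsection{The base}

Fix a cell $\sigma$ and an edge $f$ of $\Sigma$, and identify $f$ with $[0,1]$ by its coordinate $u$. By Lemma \ref{sections}(1), the sections $\sigma\to f$ are totally ordered on the interior of $\sigma$:
\[
0=a_0<a_1<\dots<a_n<a_{n+1}=1 .
\]
They define an affine map $\Phi_f\coloneqq(a_1,\dots,a_n)\colon\sigma\to\Delta^n$.

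\begin{lemma}\label{Phi}
The map $\Phi_f$ is surjective and sends vertices to vertices. It maps each edge of colour $c(f)$ onto an edge, preserving the orientation, and contracts all other edges. It depends only on the colour of $f$.
\end{lemma}

\begin{proof}
Vertices go to vertices by \eqref{novertices}. The functions $a_{i-1}$ and $a_i$ differ at some vertex of $\sigma$, and that vertex maps to the vertex $i$ of $\Delta^n$. So $\Phi_f$ is surjective.

By Lemma \ref{sections}(3), the restrictions of the $a_k$ to an edge of $\sigma$ are all the sections from that loop to $f$. If the edge does not have colour $c(f)$, they are all constant. If it does, at least one is nonconstant, and each nonconstant one preserves the orientation. This proves the statement on edges.

The fibre of $\Phi_f$ over a vertex is a nonempty face of $\sigma$, so its edge graph is connected. The vertex sets of these fibres are therefore the connected components of the edge graph of $\sigma$ with the edges of colour $c(f)$ removed. The preimage of an edge of $\Delta^n$ is also a face, so it contains an edge joining the two corresponding fibres. The orientation of that edge tells us which fibre has the smaller index. Thus $n$ and the values of $\Phi_f$ at the vertices are determined by $c(f)$, and hence so is $\Phi_f$.
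\end{proof}

We may now write $\Phi_c\colon\sigma\to\Delta^{n_c}$ for the map attached to the colour $c$.

\begin{proposition}\label{product}
The map $\Phi\coloneqq(\Phi_c)_c\colon\sigma\to\prod_c\Delta^{n_c}$ is an affine isomorphism.
\end{proposition}

\begin{proof}
Denote the target by $Q$. Each edge of $\sigma$ has exactly one colour, so $\Phi$ maps it onto an edge of $Q$. The fibre over a vertex of $Q$ is then a face without edges, so $\Phi$ is injective on vertices.

Let $z$ be a vertex of $\sigma$. The polytope $\sigma$ lies in the cone spanned by its edges at $z$. As $Q$ is a simple polytope, the images of these edges span a face of $Q$, and this face contains $\Phi(\sigma)$. Every $\Phi_c$ is surjective, so the face is $Q$ itself. Hence the edges at $z$ correspond bijectively to the edges at $\Phi(z)$. This gives $\dim\sigma\leq\dim Q$. It also shows, by connectedness of the edge graph of $Q$, that every vertex of $Q$ lies in the image. So $\Phi$ is surjective, and therefore an isomorphism.
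\end{proof}

\subsection{The family}

\begin{lemma}
The data $\omega$ form a coloured orientation.
\end{lemma}

\begin{proof}
Let $p$ be a rational interior point of a triangle $T$ of $\Sigma$. By $(\mathrm U_1)$, there is an injective section $w\colon\sigma\to T$ whose image contains $p$. By \eqref{novertices}, the image is $T$. Thus $\sigma$ is a triangle. By Proposition \ref{product}, its edges have a single colour and are oriented like those of $\Delta^2$. The restrictions of $w$ transfer this colour and orientation to the edges of $T$.
\end{proof}

\begin{proposition}\label{family}
Under the isomorphism $\Phi$, the subdivision $\Sigma_\sigma$ is the one which defines $\fX_\omega$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a simplex of colour $c$, and write $\sigma=\Delta^{n}\times\sigma'$, where $\Delta^n$ is the factor of colour $c$. A section $\sigma\to\Pi$ is constant along every edge of another colour, since otherwise it would map that edge onto an edge of $\Pi$. So it factors through $\Delta^n$. By Lemma \ref{sections}(2), each maximal cell of $\Pi\times\sigma$ then has the form $\Gamma\times\sigma'$. By \eqref{novertices}, the vertices of $\Gamma$ are vertices of $\Pi\times\Delta^n$.

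Suppose that $\Gamma$ has vertices $(v,i)$ and $(v',i')$ with $v<v'$ and $i>i'$. Let $f$ be the edge from $v$ to $v'$, with coordinate $u$. The intersection of $\Gamma\times\sigma'$ with the face $f\times\sigma$ is a cell, on which $u-a_{i'}$ takes both values $1$ and $-1$. But $\{u=a_{i'}\}$ is the graph of a section, so it is a cell which separates $f\times\sigma$. This is a contradiction.

The vertices of $\Gamma$ therefore form a chain in the product order. Having full dimension, $\Gamma$ is a maximal simplex of the staircase triangulation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The maps $\Phi$ are intrinsic, and are compatible with faces by Lemma \ref{sections}(3). In particular, an automorphism of a cell commutes with $\Phi$, and so is trivial. By Proposition \ref{family}, the map $\Phi$ identifies the sections on the two sides. By (N2), it then identifies the lattices. We obtain a morphism $\cE^m\to\cC^r$ which is an isomorphism on each cell and respects the subdivisions.

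If two cells have the same image, then they contain points which are stable for the same rational $m$-tuple. They are isomorphic by $(\mathrm U_m)$. Conversely, take a cell of $\cC^r$ containing a point which is stable for a rational $m$-tuple $p$. Some point of $\cE^m$ is stable for $p$, and by Lemma \ref{standard} its image lies in the given cell. Thus $\cE^m$ is identified with the subcomplex of $\cC^r$ formed by the cells with $m$ jointly injective sections. Passing to Artin fans gives the required isomorphism.

The coloured orientation is read off from the loops and their sections, and the only choice was that of an orientation of each loop. This proves the uniqueness statement. It also shows that $\omega$ and $\Phi$ do not depend on $m$. By (N2), the complex $\cE$ is the union of the $\cE^m$, and the same is true for $\cC^r$. The last assertion follows.
\end{proof}

\section{GIT stability}\label{GIT}

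We now assume the hypotheses of Theorem \ref{git}. The method, including the splitting of the weight into a bounded and a combinatorial part, is that of \cite{GHH19}, as adapted in \cite{T23}. We choose the linearisation so that it pools all the coordinates of all the points and sorts them.

\subsection{The blow-ups}

Let $C[n]\coloneqq C\times_{\AA^1}\AA^{n+1}$, where $t=t_1\cdots t_{n+1}$. The torus $G=\GG_m^n$ acts by
\[
t_i\longmapsto\tau_{i-1}\tau_i^{-1}t_i,\qquad \tau_0=\tau_{n+1}=1 .
\]
The cell $\Delta^n$ gives a representable \'etale morphism $[C[n]/G]\to\fC$, under which $a_k$ is the tropicalisation of $t_1\cdots t_k$. The family $X[n]\to C[n]$ is the pullback of $\fX_\omega$.

Let $Y_v$ be the component of $X_0$ attached to a vertex $v$, and let $x_v$ be the canonical section of $\cO(Y_v)$. Let $h(v)\in\{0,\dots,\ell\}$ be the length of a longest directed path ending at $v$. For $1\leq j\leq\ell$, put
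\[
D_j\coloneqq\sum_{h(v)<j}Y_v,\qquad z_j\coloneqq\prod_{h(v)<j}x_v,\qquad U_j\coloneqq\sum_{h(v)<j}\xi_v .
\]
The function $h$ increases strictly along arrows. Hence on any simplex each $U_j$ is $0$, $1$ or one of the coordinates $u_i$, and every coordinate occurs.

\begin{lemma}
The ratios $q_{jk}\coloneqq(z_j:t_1\cdots t_k)$, for $1\leq j\leq\ell$ and $1\leq k\leq n$, define a closed embedding of $X[n]$ into a product of $\PP^1$-bundles $\PP(\cO(D_j)\oplus\cO)$ over $X\times_CC[n]$.
\end{lemma}

\begin{proof}
The function $U_j-a_k$ does not change sign on any cell, so $q_{jk}$ is a morphism. A maximal cell over a simplex corresponds to a shuffle of the $u_i$ and the $a_k$. Its toric chart is the preimage of the affine chart of the product of $\PP^1$-bundles which is selected by these signs. Its ring of functions is generated by the monomials attached to the consecutive differences in the shuffle. Each of these is some $x_v$, some $t_i$, or one of the selected affine coordinates $q_{jk}^{\pm1}$.
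\end{proof}

We write $0=(0:1)$ and $\infty=(1:0)$. The torus acts by $q_{jk}\mapsto\tau_kq_{jk}$.

\begin{remark}
For $xyz=t$ and the order $Y_1<Y_3<Y_2$, we get $q_{1k}=(x:t_1\cdots t_k)$ and $q_{2k}=(t_{k+1}\cdots t_{n+1}:y)$. This recovers the scheme $X[n]$ of \cite[Section 3.1]{T23}.
\end{remark}

\subsection{Bounded and combinatorial weights}

For $s\in\ZZ^n$, let $\lambda_s(\tau)=(\tau^{s_1},\dots,\tau^{s_n})$, and put $s_0=s_{n+1}=0$ and $\|s\|=\sum_k|s_k|$. The limit of $\lambda_s(\tau)\cdot Z$ as $\tau\to0$ exists if and only if
\begin{equation}\label{limit}
s_{i-1}\geq s_i\quad\text{whenever }t_i(Z)\neq0 .
\end{equation}
In that case, for a linearised line bundle $\cM$, let $\mu^\cM(Z,s)$ be minus the weight of $\lambda_s$ on the fibre of $\cM^{-1}$ at the limit. The relative Hilbert--Mumford criterion \cite[Corollary 1.1]{GHH15} applies, as $H^m_{[n]}$ is projective over the affine scheme $C[n]$. For ample $\cM$, it says that $Z$ is stable, respectively semistable, if and only if $\mu^\cM(Z,s)>0$, respectively $\geq0$, for all nonzero $s$ satisfying \eqref{limit}. By the same paper, the GIT quotient is projective over $C[n]/\!/G=C$.

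\subsubsection*{The linearisation.}
Let $\cL$ be the tensor product of the bundles $q_{jk}^*\cO(1)$ and the pullback of a sufficiently ample line bundle on $X$. The last factor is linearised trivially. We linearise $q_{jk}^*\cO(1)$ by letting $\tau_k$ scale the summand $\cO(D_j)$. A point then contributes $0$ to $\mu$ if $q_{jk}$ tends to $0$, and $-s_k$ if it tends to $\infty$.

Put $N\coloneqq\ell m$ and
\[
\theta_k\coloneqq\min(k,N)-\tfrac12 .
\]
Let $\cM_b$ be the line bundle on $H^m_{[n]}$ with fibre $\det H^0(Z,\cL^{2b}|_Z)$ at $Z$. It is ample for $b\gg0$. We twist its linearisation by the character which adds $2b\sum_k\theta_ks_k$ to $\mu$.

If $Z$ has cycle $Q_1+\dots+Q_m$, define
\[
\alpha_k\coloneqq\#\{(i,j)\mid q_{jk}(Q_i)=\infty\},\qquad
\beta_k\coloneqq\#\{(i,j)\mid q_{jk}(Q_i)\neq0\}.
\]

\begin{lemma}\label{weights}
There is a constant $B$, independent of $Z$, $s$ and $b$, such that $\mu^{\cM_b}(Z,s)$ differs by at most $B\|s\|$ from
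\[
2b\Bigl(\sum_{s_k>0}|s_k|(\theta_k-\alpha_k)+\sum_{s_k<0}|s_k|(\beta_k-\theta_k)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $Z'$ be the limit, with cycle $Q_1'+\dots+Q_m'$. There is an equivariant isomorphism
\[
\det H^0(\cL^{2b}|_{Z'})\cong\det H^0(\cO_{Z'})\otimes\bigotimes_i\cL^{2b}|_{Q_i'} .
\]
If $s_k>0$, then $q_{jk}(Q_i')=\infty$ for exactly $\alpha_k$ pairs $(i,j)$. If $s_k<0$, this holds for exactly $\beta_k$ pairs. In both cases the remaining values are $0$. So the second factor and the character give the displayed expression.

The first factor is the fibre of a fixed linearised line bundle. Write this bundle as a difference of two very ample linearised bundles, each generated by finitely many eigensections. Its weight at any fixed point of $\lambda_s$ is then the pairing of $s$ with one of finitely many characters. This gives the bound.
\end{proof}

\begin{proposition}\label{locus}
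For $b\gg0$, a point $Z\in H^m_{[n]}$ is stable for $\cM_b$ if
\begin{equation}\label{S}
\alpha_k<\theta_k<\beta_k\quad\text{for all }k,
\end{equation}
and it is not semistable otherwise.
\end{proposition}

\begin{proof}
Take $b>B$. If \eqref{S} holds, Lemma \ref{weights} gives $\mu^{\cM_b}(Z,s)\geq(b-B)\|s\|$, so $Z$ is stable.

For the converse, note that $q_{j,k-1}=t_kq_{jk}$. Thus $(\alpha_{k-1},\beta_{k-1})=(\alpha_k,\beta_k)$ whenever $t_k(Z)\neq0$.

Suppose that $\alpha_k>\theta_k$. Then $\alpha_k>0$, so one of $t_1,\dots,t_k$ vanishes at $Z$. Let $t_i$ be the last of these which vanishes. Set $s_i=\dots=s_k=1$, with all other entries zero. Then \eqref{limit} holds, and $\alpha_{k'}=\alpha_k>\theta_{k'}$ for $i\leq k'\leq k$. Hence $\mu^{\cM_b}(Z,s)\leq(B-b)\|s\|<0$.

Suppose that $\beta_k<\theta_k$. Then $\beta_k<N$. As $q_{jk}=(t_{k+1}\cdots t_{n+1}:t/z_j)$, one of $t_{k+1},\dots,t_{n+1}$ vanishes at $Z$. Let $t_i$ be the first of these which vanishes. Set $s_k=\dots=s_{i-1}=-1$, with all other entries zero. Again \eqref{limit} holds, and $\beta_{k'}=\beta_k<\theta_{k'}$ for $k\leq k'<i$. So $\mu^{\cM_b}(Z,s)<0$.
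\end{proof}

\subsection{An isomorphism of stacks}

\begin{proof}[Proof of Theorem \ref{git}, (1)$\Rightarrow$(2)]
Let $n\geq N$, and let $H^s$ be the locus defined by \eqref{S}. Over $C^\circ$ we have $\alpha_k=0$ and $\beta_k=N$, so there both stacks are the relative Hilbert scheme of $X$.

Let $Z$ lie over $0\in C$. Choose $a$ in the interior of the face of $\Delta^n$ spanned by the vertices $i$ with $t_i(Z)=0$. Choose $p_i$ in the interior of the cell of $\Sigma_a$ whose stratum contains $Q_i$. Then $q_{jk}(Q_i)=\infty$ exactly when $U_j(p_i)<a_k$, and $q_{jk}(Q_i)=0$ exactly when $U_j(p_i)>a_k$. Condition \eqref{S} therefore reads:
\begin{equation}\label{sort}
a_k\text{ is the $\min(k,N)$-th smallest of the $N$ numbers }U_j(p_i),\text{ for every }k.
\end{equation}
Here the numbers are counted with repetition. Since $n\geq N$, this implies that every $U_j(p_i)$ is among the $a_k$. So each $p_i$ is a vertex of $\Sigma_a$, and $Z$ is smoothly supported. It also implies that every $a_k\in(0,1)$ is a coordinate of some $p_i$, so $Z$ is LW stable.

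Thus $[H^s/G]$ is an open substack of $\fM^m_\omega\times_\fC[C[n]/G]$, and its morphism to $\fM^m_\omega$ is representable and \'etale. It remains to show that each geometric fibre is a single point. Take an LW stable subscheme, and represent its combinatorial type by a tuple $p$ and the corresponding finite set $A\subset(0,1)$. Its lifts to $[C[n]/G]$ correspond to the faces of $\Delta^n$ of dimension $|A|$. Equivalently, they correspond to the sequences $a\in\Delta^n$ with $\{a_1,\dots,a_n\}\cap(0,1)=A$. By Lemma \ref{standard}, the set $A$ consists of the values $U_j(p_i)$ lying in $(0,1)$. Hence exactly one lift satisfies \eqref{sort}.
\end{proof}

The implication (2)$\Rightarrow$(3) is immediate, and (2) gives the projectivity of the coarse moduli space. In the setting of \cite{T23}, the locus $H^s$ is contained in the locus which defines $\fM^m_{\mathrm{SWS}}$. So we also recover the isomorphism between that stack and the LW stack.

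\subsection{The bound is optimal}

\begin{proof}[Proof of Theorem \ref{git}, (3)$\Rightarrow$(1)]
For a torus, the Hilbert--Mumford criterion attaches to each point one of finitely many rational polyhedra in the character space. The point is semistable if its polyhedron contains the origin, and stable if the polyhedron is a neighbourhood of the origin. Twisting a power of the line bundle by a character replaces the origin by another rational point. We take this point close to the origin and off the boundaries of all the polyhedra. The semistable locus can only shrink, and it now equals the stable locus $H^s$. It still contains every point over $C^\circ$, where \eqref{limit} forces $s=0$.

The points of $H^s$ are smoothly supported and have finite stabilisers. We therefore have a representable \'etale morphism $[H^s/G]\to\fM^m_\omega$. Both stacks are proper over $C$, so this morphism is finite \'etale. It has degree one over $C^\circ$. The open substack of $\fM^m_\omega$ which parametrises reduced subschemes is smooth over $\fC$, hence flat over $C$. The degree is therefore one over this whole substack. In other words, reduced LW stable subschemes lift uniquely to $[H^s/G]$.

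Let $\mathbf v$ be a multiset of $m$ vertices of $\Sigma$. The reduced subschemes of the smooth locus of $X_0$ whose points are distributed among the components according to $\mathbf v$ form an irreducible family. Exactly one $t_i$ vanishes at the lift of such a subscheme. The index is constant in the family, and we call it $i(\mathbf v)$.

Suppose that $\mathbf v'$ is obtained from $\mathbf v$ by moving one entry along an arrow $v\to v'$. In the fibre over the cell $\Delta^1$, take a reduced subscheme with one point on the new component of this edge, and its other points on the original components prescribed by the remaining entries. It is LW stable. At its lift $Z\in H^s$, exactly two coordinates $t_i$ and $t_{i'}$ vanish, with $i<i'$. The morphism $H^s\to C[n]$ is smooth at $Z$, so we can deform $Z$ within $H^s$ to a fibre where only $t_i$ vanishes. The section of the new component takes the value $v$ at the vertex $i$, so the deformed subscheme has type $\mathbf v$. Deforming instead to a fibre where only $t_{i'}$ vanishes gives type $\mathbf v'$. Hence $i(\mathbf v)<i(\mathbf v')$.

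Now start with $m$ copies of the first vertex of a directed path of length $\ell$, and move them to its last vertex one step at a time. This gives $\ell m+1$ distinct indices in $\{1,\dots,n+1\}$, so $n\geq\ell m$.
\end{proof}

\section{Subschemes of positive dimension}\label{positive}

In this section we prove Theorem \ref{nogo}. The idea is as follows. If a chord of a triangle of $\Sigma$ arises as a tropicalisation, then its two endpoints have the same stable expansion. Using chords of two different slopes, we can zigzag into a corner of the triangle and produce infinitely many vertices in one expansion.

\subsection{Transverse complete intersections}

Let $T$ be a triangle of $\Sigma$, with components $Y_1,Y_2,Y_3$ and barycentric coordinates $\xi_1,\xi_2,\xi_3$. Let $X'\subset X$ be a general linear section of relative dimension $\delta+1$. By Bertini's theorem it is transverse to all strata of $X_0$, and its generic fibre is smooth and geometrically connected. The stratum of $T$ has dimension $d-2$, and $X'$ has codimension $d-\delta-1\leq d-2$. So we may fix a point $z\in X'$ in this stratum.

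Choose $\nu_0\geq1$ so that $\cO_X(\nu)(-Y_1-bY_2)$ is globally generated for all $\nu\geq\nu_0$ and $b\in\{1,2\}$. Fix $\nu\geq\nu_0$, $m\geq1$ and a stack of expansions. For the rest of this section, assume that $\fM^{P_\nu+m}(\fX/\fE)$ is proper over $C$.

\begin{lemma}\label{U1}
Condition $(\mathrm U_1)$ holds.
\end{lemma}

\begin{proof}
Let $W\subset X'$ be cut out by a general form of degree $\nu$. It is transverse to all strata of $X_0$, so near $X_0$ it is smooth over $\cA_\Sigma\times_{\cA^1}C$. Its preimage in any expansion is therefore admissible. This preimage is also invariant under all automorphisms of the expansion.

In the proof of Proposition \ref{necessary}, choose the points $Q_i$ so that they specialise outside $W$. This is possible because $W$ contains no stratum. The closure of $W_K\sqcup\{Q_1,\dots,Q_m\}$ in $\fX_R$ is the disjoint union of $\pi^{-1}(W)$ and the closure of the points. It is LW stable exactly when the closure of the points is. The same proof now gives $(\mathrm U_m)$, and hence $(\mathrm U_1)$.
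\end{proof}

For a rational point $p$ of $\Sigma$, we write $e(p)$ for the unique point of $\cE$ which is stable for $p$.

\subsection{Chords}

For rational $0<q<1$, let $y_1(q)$ and $y_2(q)$ be the points of $T$ with barycentric coordinates $(q,0,1-q)$ and $(0,q,1-q)$. For $b\in\{1,2\}$, consider the chord
\[
L\coloneqq\{\xi_1+b\xi_2=q\}\subset T,
\]
which joins $y_1(q)$ to $y_2(q/b)$. The next proof uses a local form of Tevelev's argument \cite{Te} relating flatness to tropicalisation.

\begin{lemma}\label{chord}
There is a point $e$ of $\cE$ such that $L$ is a union of edges of $\Sigma_e$.
\end{lemma}

\begin{proof}
Choose sections $g$ of $\cO_X(\nu)(-Y_1-bY_2)$ and $g'$ of $\cO_X(\nu)$ which do not vanish at $z$. We work over a ring $R$ as in (D3), which we extend freely, with a compatible choice of roots of $t$. Put
\[
F\coloneqq x_1x_2^bg-t^qg' .
\]
After multiplying local equations by units, we may take $x_1,x_2,x_3$ to be part of a system of formal coordinates on $X'$ at $z$ in which $t=x_1x_2x_3$ and $F$ is a unit times $x_1x_2^b-t^q$. In particular, $F$ cuts out a divisor on $X'_K$, with Hilbert polynomial $P_\nu$. Let $Z_K$ be the disjoint union of this divisor and $m$ points which tropicalise to a vertex of $\Sigma$. By properness, $Z_K$ extends to an admissible family $Z\subset\fX_R$ for some $R$-point of $\fE$. Let $e$ be the associated point of $\cE$.

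Let $p$ be a rational interior point of $L$, and let $\gamma$ be the cell of $\Sigma_e$ with $p$ in its interior. Setting $x_i=t^{\xi_i(p)}$, and the other formal coordinates equal to zero, gives a point of $Z_K$ with tropicalisation $p$. Thus $Z$ meets the stratum of $\gamma$ at a point $\tilde z$ above $z$.

Let $p'$ be any rational interior point of $\gamma$. It is interior to $T$. It defines an $R$-point of $\cA_\cX\times_{\cA_\cE}\Spec R$ whose closed point is the image of $\tilde z$. By admissibility, the pullback of $Z$ along this $R$-point is flat over $R$, and it has a closed point above $\tilde z$. After a finite extension of $R$, it has a section through that point. This gives a point of $Z_K$ which has tropicalisation $p'$ and specialises to $z$. It is not one of the $m$ extra points, so it satisfies $F=0$. Taking valuations gives $p'\in L$.

Hence $\gamma\subset L$. Such cells cover the rational interior points of $L$. They are closed and finite in number, so they cover $L$.
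\end{proof}

\begin{lemma}\label{ends}
For $b\in\{1,2\}$ and every rational $0<q<1$, we have $e(y_1(q))=e(y_2(q/b))$.
\end{lemma}

\begin{proof}
Take $(\sigma,e)$ as in Lemma \ref{chord}. Each edge of $\Sigma_e$ in $L$ is the fibre of a cell of $\Sigma_\sigma$, and all fibres of that cell are parallel to it. So the two sections at its ends give the same function $\xi_1+b\xi_2$ on $\sigma$. Let $w_1$ and $w_2$ be the sections through the endpoints of $L$. They take values in the sides $\xi_2=0$ and $\xi_1=0$ of $T$, respectively. Following the edges along $L$, we obtain
\[
\xi_1\circ w_1=b\cdot\xi_2\circ w_2\quad\text{on }\sigma .
\]

Let $e'$ be a vertex of the nonempty polytope $\{\xi_1\circ w_1=q\}\subset\sigma$. Let $\sigma'$ be the face of $\sigma$ with $e'$ in its interior. Then $\xi_1\circ w_1$ is injective on $\sigma'$, since otherwise its level set would contain a segment with $e'$ in its interior. Thus $w_1$ and $w_2$ both restrict to injective sections over $\sigma'$. Their values at $e'$ are $y_1(q)$ and $y_2(q/b)$. So $(\sigma',e')$ is stable for each of these two points, and the claim follows from Lemma \ref{U1}.
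\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Applying Lemma \ref{ends} with $b=1$ and with $b=2$ gives
\[
e(y_2(q))=e(y_1(q))=e(y_2(q/2))
\]
for all rational $0<q<1$. The single point $e=e(y_2(1/2))$ is therefore stable for $y_2(2^{-i})$ for every $i\geq1$. All these points are then vertices of the finite subdivision $\Sigma_e$, which is impossible.
\end{proof}

\end{document}
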